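\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\bpro}{\noindent\textsc{Proof:} }
\newcommand{\epro}{\hfill$\Box$\medskip}
\newcommand{\T}{\mathscr{T}}
\newcommand{\That}{\widehat{\mathscr{T}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Forger\,-\,Romero Theorem \\
       on Covariant Poisson Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forger and Romero showed that the Poisson bracket defined by the symplectic
form on covariant phase space is the bracket of Peierls and DeWitt. We derive
their theorem by integrating one exact form over space-time; the rest is linear
algebra. The proof treats the Lagrangian and De Donder\,-\,Weyl formulations
together, applies to all functionals that are local in time, and includes
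uniqueness of the Hamiltonian vector field among distributional solutions.
\end{abstract}

\section{Introduction}

A Poisson bracket for a relativistic field theory should not depend on how
space-time is divided into space and time. Two constructions meet this
requirement. Both take place on covariant phase space, the space of solutions
of the field equations, but they look quite different and have complementary
advantages.
\begin{itemize}
 \item Crnkovi\'c, Witten and Zuckerman \cite{CW,Zu} obtain a symplectic form
       $\Omega$ by integrating a conserved current over a Cauchy surface. The
       current can be read off from the multisymplectic form, but to compute
       a bracket one still has to invert $\Omega$.
 \item Peierls \cite{Pe} and DeWitt \cite{DW} write down the bracket itself,
       using the causal Green function $G$ of the linearized field equations.
       The formula is explicit, but no symplectic form is visible in it.
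\end{itemize}
That the two agree was first seen by comparing each with the canonical
formalism \cite{Pe,BHS}. Forger and Romero \cite{FR} gave a covariant proof.
They showed that the Hamiltonian vector field of a functional $\F$ which is
local in time is the convolution of its derivative $\F'$ with $G$. Further
proofs and extensions are due to Khavkine \cite{Kh}, to Harlow and Wu \cite{HW}
and, most recently, to Bernardes, Erler, F{\i}rat and Khavkine \cite{BEFK}.

The arguments of \cite{FR,HW,BEFK} use $\F'$, which may be a distribution, as a
source in the linearized equations and study the retarded and advanced
responses. In the proof given here, the functional takes no part in the
analysis. We establish one formula: the symplectic product of two linearized
solutions is obtained by switching on the first and pairing the source needed
to do so with the second. Switching on with the retarded Green function and
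switching on with a cutoff then give two linear identities, and these imply the
theorem. There is no Cauchy problem to solve, no response to $\F'$ to split into
two parts, and no need to apply the retarded or advanced Green function to
anything but a test section.

The paper has two main sections. Sect.~2 recalls the Jacobi operator and the
symplectic current and proves the local identity relating them. Sect.~3 derives
the formula just described and, from it, the two theorems that make up the main
result of \cite{FR}. Sect.~4 identifies the sources of the ideas used and
compares the argument with earlier ones.

\section{Multisymplectic Setting}

\subsection{Canonical Forms}

Fields are sections of a fiber bundle $F$ over an oriented $n$-dimensional
space-time $M$. We use adapted coordinates $(x^\mu,y^a)$ on $F$ and
$(x^\mu,y^a,y^a_\mu)$ on its first order jet bundle $J^1F$, and write
$d^{\,n}x_\mu = \mathrm{i}_{\partial_\mu} d^{\,n}x$. A first order Lagrangian
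$\mathscr{L} = L\,d^{\,n}x$ determines the Poincar\'e\,-\,Cartan form
\begin{equation} \label{eq:PC}
 \omega_{\mathscr{L}}~=~dy^a \wedge d\Bigl(\frac{\partial L}{\partial y^a_\mu}\Bigr)
 \wedge d^{\,n}x_\mu \;-\;
 d\Bigl(L - y^a_\mu\,\frac{\partial L}{\partial y^a_\mu}\Bigr) \wedge d^{\,n}x
\end{equation}
on $J^1F$. We impose no regularity condition on $L$.

This makes the De Donder\,-\,Weyl formulation a special case. There $F$ is
multiphase space, with fiber coordinates $(y^a) = (q^i,p_i^\mu)$, and the action
is $\int \phi^*\theta_{\mathscr{H}}$ with
$\theta_{\mathscr{H}} = p_i^\mu\,dq^i \wedge d^{\,n}x_\mu - H\,d^{\,n}x$. This is
the action of the first order Lagrangian
\[
 L~=~p_i^\mu\,q^i_\mu - H~,
\]
for which eq.~(\ref{eq:PC}) returns the De Donder\,-\,Weyl form
$\omega_{\mathscr{H}} = -d\theta_{\mathscr{H}}$. Everything below therefore holds
in both formulations.

\subsection{Jacobi Operator and Symplectic Current}

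Fix a solution $\phi$ of the field equations. Its variations are sections of
$V = \phi^*(V\!F)$, the pull-back of the vertical bundle of $F$. Sources are
sections of the twisted dual
$V^{\circledast} = V^* \otimes \bigwedge^n T^*M$. A variation $u$ and a source
$f$ contract to an $n$-form $u \cdot f$, and we set
\[
 \pair{f}{u}~=~\int_M u \cdot f~.
\]
This is defined if one factor is smooth, the other is a distribution, and their
supports have compact intersection. A \emph{test section} is a smooth section of
compact support.

A variation $u$ prolongs to the vertical vector field
$u^b\,\partial/\partial y^b + \partial_\nu u^b\,\partial/\partial y^b_\nu$ along
$j^1\phi$. Let $e_a[u]$ and $\pi_a^\mu[u]$ be the derivatives of
$\partial L/\partial y^a$ and $\partial L/\partial y^a_\mu$ in this direction.
The \emph{Jacobi operator} is the second variation of the action at $\phi$,%
\footnote{This is the sign needed in \cite[Sect.~3.3]{FR}. Reversing the sign of
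$P$ would reverse that of its Green functions.}
\begin{equation} \label{eq:P}
 Pu~=~\bigl( e_a[u] - \partial_\mu \pi_a^\mu[u] \bigr)\,dy^a \otimes d^{\,n}x~.
\end{equation}
The \emph{symplectic current} $J(u,v)$ is the $(n-1)$-form on $M$ obtained by
inserting the prolongations of $u$ and $v$ into $\omega_{\mathscr{L}}$ and
pulling back by $j^1\phi$. The last term of eq.~(\ref{eq:PC}) vanishes on two
vertical vectors, so
\begin{equation} \label{eq:J}
 J(u,v)~=~\bigl( u^a\,\pi_a^\mu[v] - v^a\,\pi_a^\mu[u] \bigr)\,d^{\,n}x_\mu~.
\end{equation}
This expression still makes sense if one of its arguments is a distribution.

\begin{Lem} \label{lem:green}
 If $u$ and $v$ are distributional sections of $V$, at least one of them
 smooth, then
 \[
  dJ(u,v)~=~v \cdot Pu - u \cdot Pv~.
 \]
\end{Lem}
\bpro
By the product rule and eq.~(\ref{eq:P}),
\[
 \partial_\mu \bigl( u^a\,\pi_a^\mu[v] \bigr)~
 =~\bigl( u^a\,e_a[v] + \partial_\mu u^a\,\pi_a^\mu[v] \bigr) - u^a\,(Pv)_a~.
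\]
The bracket on the right is the Hessian of $L$ in the variables $(y^a,y^a_\mu)$,
evaluated on the prolongations of $u$ and $v$. It is symmetric, so it cancels
when we subtract the same equation with $u$ and $v$ exchanged.
\epro

Recall that $\int_M d\alpha = 0$ for every $(n-1)$-form $\alpha$ of compact
support, also when its coefficients are distributions. In particular,
Lemma~\ref{lem:green} gives the usual symmetry
$\pair{Pu}{\xi} = \pair{P\xi}{u}$ for test sections $\xi$ of $V$.

\section{Functional Setting}

\subsection{Covariant Phase Space}

We adopt the framework of \cite{FR}. Space-time is globally hyperbolic, and
$t : M \to \mathbb{R}$ is a time function whose level sets $\Sigma_s$ form a
smooth foliation by Cauchy surfaces. A support is \emph{temporally compact} if it
lies in some slice $\{s_1 \leq t \leq s_2\}$, and \emph{spatially compact} if it
meets each such slice in a compact set. From Lorentzian geometry we need only the
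standard fact that the causal future and the causal past of a compact set are
spatially compact \cite[Sect.~1]{Ba}.

The tangent space to covariant phase space at $\phi$ is, by definition, the first
of the two spaces
\begin{align*}
 \T~&=~\{\,\mbox{smooth solutions of $Pv=0$ with spatially compact support}\,\}~,\\
 \That~&=~\{\,\mbox{distributional solutions of $Pu=0$ with arbitrary support}\,\}~.
\end{align*}
As in \cite{FR}, covariant phase space is a manifold only in a formal sense. The
theorems, however, are precise statements about $\T$ and $\That$ at each
solution $\phi$.

The hyperbolicity assumption of \cite{FR} is that $P$ has a retarded Green
function $G^-$ and an advanced Green function $G^+$. We regard these as
continuous linear maps from test sections of $V^{\circledast}$ to smooth sections
of $V$ such that
\begin{equation} \label{eq:GF}
 PG^\pm h~=~h \quad , \quad G^\pm P\xi~=~\xi
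\end{equation}
for all test sections $h$ and $\xi$, with $G^-h$ supported in the causal future
and $G^+h$ in the causal past of the support of $h$. The causal Green function
\[
 G~=~G^- - G^+
\]
then takes values in $\T$ and satisfies $GP\xi = 0$. We write $G^{ab}(x,y)$ for
its kernel.

The derivative at $\phi$ of a functional $\F$ on covariant phase space is a
linear form $\F'$ on $\T$. For $\F$ \emph{local in time}, it can be written as
\begin{equation} \label{eq:DF}
 \F' \cdot v~=~\pair{f}{v} \qquad \mbox{for $v \in \T$}~,
\end{equation}
where $f$ is a distributional source of temporally compact support, namely the
functional derivative of an extension of $\F$ to all field configurations. If
$\F$ is \emph{regular and local}, $f$ can be taken to be a test section.

\subsection{Symplectic Structure}

For $v \in \T$ and $u \in \That$, the form of Crnkovi\'c, Witten and Zuckerman is
\begin{equation} \label{eq:OM}
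 \Omega(v,u)~=~-\,\Omega(u,v)~=~\int_{\Sigma_s} J(v,u)~.
\end{equation}
When $u$ is a distribution, the surface integral is at first only a distribution
in~$s$, defined by the formula that Fubini's theorem gives for smooth $u$:
\begin{equation} \label{eq:FUB}
 \int_{\mathbb{R}} ds~\rho(s) \int_{\Sigma_s} J(v,u)~
 =~\int_M \rho(t)\,dt \wedge J(v,u)
 \qquad \mbox{for $\rho \in C_c^\infty(\mathbb{R})$}~.
\end{equation}
We shall see in a moment that it is a constant, so that eq.~(\ref{eq:OM}) is
meaningful on every $\Sigma_s$.

By a \emph{step} we mean a smooth function $\chi$ of $t$ which is $0$ for
$t \ll 0$ and $1$ for $t \gg 0$. We say that a smooth section $w$ of $V$ with
spatially compact support \emph{switches on} $v \in \T$ if
\[
 w = 0 \quad \mbox{for $t \ll 0$} \qquad , \qquad
 w = v \quad \mbox{for $t \gg 0$}~.
\]
In that case $Pw$ is a test section. One example is $w = \chi v$.

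\begin{Lem} \label{lem:switch}
 If $w$ switches on $v \in \T$, then for every $u \in \That$ the integral in
 eq.~(\ref{eq:OM}) is independent of $s$, and
 \begin{equation} \label{eq:KEY}
  \Omega(v,u)~=~\pair{Pw}{u}~.
 \end{equation}
\end{Lem}
\bpro
Let $\chi$ be any step. The form
\[
 \alpha~=~J(w,u) - \chi\,J(v,u)
\]
vanishes for $t \ll 0$, for $t \gg 0$, and outside the supports of $v$ and $w$.
Hence it has compact support. Since $Pu = Pv = 0$, Lemma~\ref{lem:green} gives
$d\alpha = u \cdot Pw - d\chi \wedge J(v,u)$, and integration over $M$ yields
\[
 \int_M \chi'(t)\,dt \wedge J(v,u)~=~\pair{Pw}{u}~.
\]
Every test function on $\mathbb{R}$ with integral $1$ is the derivative of a
step, and such functions span $C_c^\infty(\mathbb{R})$. By eq.~(\ref{eq:FUB}),
the surface integral is therefore the constant $\pair{Pw}{u}$.
\epro

\subsection{Poisson Bracket}

What remains is linear algebra. We use eq.~(\ref{eq:KEY}) twice, with $h$ and $k$
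denoting test sections of $V^{\circledast}$.

First, $G^-h$ switches on $Gh$, because $G^-h$ vanishes at early times and $G^+h$
at late times. Since $PG^-h = h$, we obtain
\begin{equation} \label{eq:A}
 \Omega(Gh,u)~=~\pair{h}{u} \qquad \mbox{for $u \in \That$}~.
\end{equation}
Taking $u = Gk$ and using the antisymmetry of $\Omega$, we see that $G$ is
antisymmetric:
\begin{equation} \label{eq:B}
 \pair{h}{Gk}~=~-\pair{k}{Gh}~.
\end{equation}
Second, $\chi v$ switches on $v$, for any $v \in \T$. With $k = P(\chi v)$,
eqs~(\ref{eq:A}), (\ref{eq:KEY}) and~(\ref{eq:B}) give, for all $h$,
\[
 \pair{h}{v}~=~\Omega(Gh,v)~=~-\,\Omega(v,Gh)~=~-\pair{k}{Gh}~=~\pair{h}{Gk}~.
\]
Thus $v = Gk$, and so
\begin{equation} \label{eq:C}
 \T~=~\{\, Gh \,:\, \mbox{$h$ a test section} \,\}~.
\end{equation}

Now let $\F$ be local in time, with $f$ as in eq.~(\ref{eq:DF}). The convolution
of $f$ with the causal Green function,
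\begin{equation} \label{eq:CONV}
 X_{\F}^a(x)~=~\int_M d^{\,n}y~G^{ab}(x,y)\,f_b(y)~,
\end{equation}
is defined, as always for distributions, by transposition. By eq.~(\ref{eq:B})
the transpose of $G$ is $-G$, so eq.~(\ref{eq:CONV}) means
\begin{equation} \label{eq:X}
 \pair{h}{X_{\F}}~=~-\pair{f}{Gh}~=~-\,\F' \cdot Gh~.
\end{equation}
This is a distribution: $G$ is continuous, and for $h$ supported in a fixed
compact set, the supports of $f$ and $Gh$ meet inside a fixed compact set. It
visibly depends only on $\F'$ and not on $f$. It belongs to $\That$ because
$\pair{PX_{\F}}{\xi} = \pair{P\xi}{X_{\F}} = -\,\F' \cdot GP\xi = 0$ for all test
sections $\xi$. Finally, for any $X \in \That$,
\begin{align*}
 \Omega(X,v) = \F' \cdot v \quad \mbox{for all $v \in \T$}
 \quad &\stackrel{(\ref{eq:C})}{\Longleftrightarrow} \quad
 \Omega(X,Gh) = \F' \cdot Gh \quad \mbox{for all $h$} \\
 &\stackrel{(\ref{eq:A})}{\Longleftrightarrow} \quad
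 \pair{h}{X} = -\,\F' \cdot Gh \quad \mbox{for all $h$} \\
 &\stackrel{(\ref{eq:X})}{\Longleftrightarrow} \quad
 X = X_{\F}~.
\end{align*}
We have proved the first part of the main result, \cite[Theorem~3]{FR}.

\begin{The} \label{the:X}
 Let $M$ be globally hyperbolic, and let $\phi$ be a solution of the Lagrangian
 or De Donder\,-\,Weyl field equations whose Jacobi operator has retarded and
 advanced Green functions. For every functional $\F$ that is local in time, there
 is exactly one distributional solution $X_{\F}$ of the linearized equations with
 \[
  \Omega(X_{\F},v)~=~\F' \cdot v \qquad \mbox{for all $v \in \T$}~.
 \]
 This Hamiltonian vector field is the convolution~(\ref{eq:CONV}) of the
 functional derivative of $\F$ with the causal Green function, whichever
 extension of $\F$ is used to compute that derivative.
\end{The}

The rules of symplectic geometry define the Poisson bracket by
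\[
 \{\F_1,\F_2\}~=~\Omega(X_{\F_1},X_{\F_2})~=~\F_1' \cdot X_{\F_2}~.
\]
This exists whenever $X_{\F_2}$ lies in $\T$. That is the case if $\F_2$ is
regular and local, for then $X_{\F_2} = Gf_2$ by eqs~(\ref{eq:B})
and~(\ref{eq:X}). Substituting eqs~(\ref{eq:DF}) and~(\ref{eq:CONV}) gives the
second part, \cite[Theorem~4]{FR}.

\begin{The} \label{the:PB}
 Under the hypotheses of Theorem~\ref{the:X}, let $\F_1$ and $\F_2$ be local in
 time, with functional derivatives $f_1$ and $f_2$. Whenever their Poisson bracket
 with respect to $\Omega$ exists, in particular when $\F_2$ is regular and local,
 it is the Peierls\,-\,DeWitt bracket:
 \[
  \{\F_1,\F_2\}[\phi]~=~\int_M d^{\,n}x \int_M d^{\,n}y~
  f_{1,a}(x)\;G^{ab}(x,y)\;f_{2,b}(y)~.
 \]
\end{The}

\section{Conclusions and Outlook}

The ingredients of this proof are known; its contribution is the shorter route
through them. Lemma~\ref{lem:green} is Green's identity, obtained by
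antisymmetrizing the second variation as in \cite{Zu,LW}. For smooth solutions of
the Klein\,-\,Gordon equation, eqs~(\ref{eq:A}) and~(\ref{eq:C}) are classical,
as is the use of the source $P(\chi v)$; see Dimock \cite{Di} and Wald
\cite[Lemma~3.2.1]{Wa}. The special case $w = \chi v$ of eq.~(\ref{eq:KEY})
underlies Khavkine's treatment \cite{Kh} and serves as the definition of $\Omega$
in \cite{BEF,BEFK}. Proving non-degeneracy by testing against the range of $G$ is
also found in \cite{Kh,BEFK}. Transposition is the standard way of applying Green
functions to distributions \cite{Ba}, and the idea of regarding a Hamiltonian
action as one more Lagrangian appears in \cite{BHS}.

The saving has two sources. The first is that Lemma~\ref{lem:switch} leaves $w$
and $\chi$ independent of each other. A single integration then shows that
$\Omega$ is conserved, extends it to distributional solutions, and supplies both
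eq.~(\ref{eq:A}) and eq.~(\ref{eq:C}). The second is that $\F'$ is only ever
evaluated, on smooth solutions. Existence, uniqueness and independence of the
extension are therefore all read off from eq.~(\ref{eq:X}). The comparison with
earlier proofs is as follows.
\begin{itemize}
 \item Forger and Romero \cite{FR} check conservation of the current separately in
       the two formulations and apply Stokes' theorem to the retarded and advanced
       responses to $\F'$ on two slices. They obtain uniqueness from Cauchy data,
       assuming regularity in the time derivatives, and state the distributional
       case of uniqueness without proof. Here that case is included, and neither
       Cauchy data nor regularity is used.
 \item Khavkine \cite{Kh} works with smooth sources. He uses the Green functions as
       two-sided inverses on sections of retarded and advanced support, the exact
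       sequence of the causal propagator, and a splitting of that sequence. Here
       eq.~(\ref{eq:GF}) is needed only on test sections, and the one piece of
       exactness required, eq.~(\ref{eq:C}), takes a line.
 \item The shortest earlier argument known to us is that of
       \cite[Sect.~3.1]{BEFK}. It starts from the cutoff expression for $\Omega$,
       splits $G\F'$ into its retarded and advanced parts, and integrates each by
       parts. To obtain Theorem~\ref{the:X} from it, one must also identify the
       cutoff expression with the surface integral~(\ref{eq:OM}), as in
       \cite{Kh,AS}, and extend $G^\pm$ to distributional sources with control of
       their supports. Here the identification is the only step that uses a
       cutoff integration. The two further integrations and the extension of
       $G^\pm$ disappear.
\end{itemize}
It should be added that \cite{Kh,HW,BEFK} also treat gauge theories, which lie
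outside the scope of \cite{FR} and of this paper.

The proof gives slightly more than was stated. Eqs~(\ref{eq:A}) and~(\ref{eq:C})
describe $\Omega$ and $\T$ without reference to $t$, so neither depends on the
foliation. Moreover, locality in time served only to ensure that
$h \mapsto \F' \cdot Gh$ is continuous. The same argument thus shows that
$X \mapsto \Omega(X,\cdot\,)$ is a bijection from $\That$ onto the space of linear
forms $\ell$ on $\T$ for which $\ell \circ G$ is continuous. Finally,
Lemma~\ref{lem:switch} uses no Green function and so remains valid in the
presence of gauge symmetry. It would be interesting to see how far it shortens
the proofs in that case.

\begin{thebibliography}{99}

\bibitem{CW} \v{C}.~Crnkovi\'c, E.~Witten: \emph{Covariant description of canonical
 formalism in geometrical theories}. In: Three Hundred Years of Gravitation,
 Cambridge University Press, 1987, pp.~676--684.

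\bibitem{Zu} G.J.~Zuckerman: \emph{Action principles and global geometry}. In:
 Mathematical Aspects of String Theory, World Scientific, 1987, pp.~259--284.

\bibitem{Pe} R.E.~Peierls: \emph{The commutation laws of relativistic field theory}.
 Proc.\ Roy.\ Soc.\ London A \textbf{214} (1952) 143--157.

\bibitem{DW} B.S.~DeWitt: \emph{Dynamical Theory of Groups and Fields}. Gordon and
 Breach, 1965.

\bibitem{BHS} G.~Barnich, M.~Henneaux, C.~Schomblond: \emph{Covariant description of
 the canonical formalism}. Phys.\ Rev.\ D \textbf{44} (1991) R939--R941.

\bibitem{FR} M.~Forger, S.V.~Romero: \emph{Covariant Poisson brackets in geometric
 field theory}. Commun.\ Math.\ Phys.\ \textbf{256} (2005) 375--410;
 arXiv:math-ph/0408008.

\bibitem{Kh} I.~Khavkine: \emph{Covariant phase space, constraints, gauge and the
 Peierls formula}. Int.\ J.\ Mod.\ Phys.\ A \textbf{29} (2014) 1430009;
 arXiv:1402.1282.

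\bibitem{HW} D.~Harlow, J.~Wu: \emph{Covariant phase space with boundaries}.
 JHEP \textbf{10} (2020) 146; arXiv:1906.08616.

\bibitem{BEFK} V.~Bernardes, T.~Erler, A.H.~F{\i}rat, I.~Khavkine: \emph{Poisson
 bracket and $L_\infty$ algebras}. arXiv:2606.30630.

\bibitem{Ba} C.~B\"ar: \emph{Green-hyperbolic operators on globally hyperbolic
 spacetimes}. Commun.\ Math.\ Phys.\ \textbf{333} (2015) 1585--1615;
 arXiv:1310.0738.

\bibitem{LW} J.~Lee, R.M.~Wald: \emph{Local symmetries and constraints}.
 J.\ Math.\ Phys.\ \textbf{31} (1990) 725--743.

\bibitem{Di} J.~Dimock: \emph{Algebras of local observables on a manifold}.
 Commun.\ Math.\ Phys.\ \textbf{77} (1980) 219--228.

\bibitem{Wa} R.M.~Wald: \emph{Quantum Field Theory in Curved Spacetime and Black Hole
 Thermodynamics}. University of Chicago Press, 1994.

\bibitem{BEF} V.~Bernardes, T.~Erler, A.H.~F{\i}rat: \emph{Covariant phase space and
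 $L_\infty$ algebras} (2025).

\bibitem{AS} M.~Ali, G.~Stettinger: \emph{The BEF symplectic form: a Lagrangian
 perspective}. arXiv:2604.07334.

\end{thebibliography}

\end{document}
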